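\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Short Proofs of Sign Change Theorems\\ for Coefficients of $L$-functions and Their Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the sign change criteria of Hulse, Kuan, Lowry-Duda and Walker for complex sequences from a single inequality.
We then prove their theorems on cusp forms directly from the functional equation and Stirling's formula, with no second moments, no bounds towards the Ramanujan conjecture, and no truncated Voronoi formula.
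The resulting intervals have length $O(X^{1/2})$ for coefficients and sums of coefficients on $\GL(2)$, and $O(X^{2/3})$ on $\GL(3)$.
\end{abstract}

\section{Introduction}

Consider a Dirichlet series and its weighted partial sums,
\begin{equation}\label{eq:LS}
  L(s)=\sum_{n\ge1}\frac{A(n)}{n^s},\qquad S^\nu(x)=\sum_{n\le x}\frac{A(n)}{n^\nu}.
\end{equation}
We say that a real sequence \emph{changes sign} in an interval if it takes both a positive and a negative value there.
The problem is to find $r<1$ such that the real and imaginary parts of $A(n)$, or of $S^\nu(n)$, change sign in $(X,X+X^r]$ for every large $X$.

Meher and Murty~\cite{MM} gave a criterion for real sequences.
It rests on the fact that $\sum b(n)^2\le\max b(n)\cdot\sum b(n)$ when all $b(n)\ge0$, and Lowry-Duda~\cite{LD} has given a version with weights.
The main theorem of Hulse, Kuan, Lowry-Duda and Walker~\cite[Theorem~2.1]{HKLW} carries the criterion over to complex sequences, and their Theorem~2.4 is an analogue for Dirichlet series.
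From these they obtain the exponent $\frac35$ for coefficients on $\GL(2)$, the exponent $\frac{21}{23}+\epsilon$ on $\GL(3)$, and exponents exceeding $\frac23$ for partial sums on $\GL(2)$.
Most of their work lies in checking the hypotheses.
This takes Rankin--Selberg theory, the bounds of Deligne, Bykovskii and Kim--Sarnak, a mean square theorem for partial sums, and a double Mellin--Barnes integral.

A second line of work detects oscillation through the functional equation; see Steinig~\cite{St}, Ivi\'c~\cite{Iv}, and Heath-Brown and Tsang~\cite{HBT}.
The method of~\cite{HBT} integrates a truncated Voronoi formula against a nonnegative kernel.
It was applied to integral weight by Lau and Wu~\cite{LW}, to half-integral weight by Jiang, Lau, L\"u, Royer and Wu~\cite{JLLRW}, and to general $L$-functions by Lau, Liu and Wu~\cite{LLW}.
Intervals of length $O(X^{1-1/d})$ in degree $d$ come from this line of work, and we do not claim that length as new.
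Here the effort goes into the Voronoi formula.
In~\cite{JLLRW}, for instance, it requires pointwise coefficient bounds, a truncated Perron formula, estimates for oscillatory integrals, and the asymptotic expansion of~\cite[Lemma~1]{CN}.
More sign changes can be counted if one does not ask for one in every interval~\cite{MR,Ja,LNW}.

In Section~\ref{sec:criteria} we prove the main theorem of~\cite{HKLW} and its analogue for Dirichlet series.
The positivity step is still that of Meher and Murty.
The saving is that wedges, real parts and imaginary parts no longer need separate arguments: if the terms lie in a half-plane, then the ratio $\sum a(n)^2/\sum|a(n)|^2$ determines the boundary line of that half-plane, and every assertion follows from this.
We also point out a degenerate choice of parameters that has to be excluded from the original statement.

The larger saving is in the theorems on cusp forms.
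In Section~\ref{sec:sums} we apply the kernel of~\cite{HBT} to an expansion of $S^\nu$ that is only asserted to hold against a fixed smooth test function.
This weak expansion is proved in Section~\ref{sec:analytic} by one contour shift, with nothing truncated and with the error bounded in absolute value.
The device used there, trading all the gamma factors for a single one, is familiar from~\cite{CN} and from the work of Kaczorowski and Perelli on the standard twist~\cite{KP}.
Sections~\ref{sec:gl2} and~\ref{sec:gl3} deduce Theorems~3.6, 4.2 and~5.3 of~\cite{HKLW}, with shorter intervals and a wider range of normalizations.
No result of~\cite{HKLW} is used.

\section{Criteria for Sign Changes of Complex Sequences}
\label{sec:criteria}

A \emph{wedge} is a set $\{te^{i\theta}:t\ge0,\ \theta_1\le\theta\le\theta_2\}$ with $0\le\theta_2-\theta_1<\pi$.
As in Amri~\cite{Am} we include the origin, which makes the statements slightly stronger.
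Throughout this section $I=(X,X+X^r]$.

\begin{theorem}[{\cite[Theorem~2.1]{HKLW}}]\label{thm:main}
Suppose that the complex numbers $a(n)$ satisfy
\begin{equation}\label{eq:hyp}
  a(n)\ll n^\alpha,\qquad \sum_{n\le X}a(n)\ll X^\beta,\qquad
  \sum_{n\le X}|a(n)|^2=c_1X^{\gamma_1}+O(X^{\eta_1}),
\end{equation}
with $\alpha,\beta,c_1,\gamma_1,\eta_1>0$.
\begin{enumerate}
\item[(i)] Let $\max(\alpha+\beta,\eta_1)-\gamma_1+1<r<1$, and fix a wedge.
For all large $X$, some $a(n)$ with $n\in I$ lies outside the wedge.
\item[(ii)] Suppose also that
\begin{equation}\label{eq:hyp2}
  \sum_{n\le X}a(n)^2=c_2X^{\gamma_2}+O(X^{\eta_2}),
\end{equation}
where $c_2\in\mathbb C$ and $\gamma_2,\eta_2>0$, with the convention that $\gamma_2\le\gamma_1$ if $c_2=0$.
Let \[\max(\alpha+\beta,\eta_1,\eta_2)-\max(\gamma_1,\gamma_2)+1<r<1.\]
For all large $X$, the sequence $\Re a(n)$ changes sign in $I$ unless $(\gamma_2,\Re c_2)=(\gamma_1,-c_1)$, and $\Im a(n)$ changes sign in $I$ unless $(\gamma_2,\Re c_2)=(\gamma_1,c_1)$.
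\end{enumerate}
\end{theorem}

\begin{remark}
The convention in (ii) is not written in~\cite{HKLW}, but the statement is false without it.
The sequence $a(n)=i^{\lfloor\sqrt n\rfloor}$ satisfies \eqref{eq:hyp} and \eqref{eq:hyp2} with $\alpha=\frac14$, $\beta=\eta_1=\eta_2=\frac12$, $c_1=\gamma_1=1$, $c_2=0$ and any $\gamma_2$.
Taking $\gamma_2=2$ would permit $r=\frac14$, although $a(n)$ is constant between consecutive squares.
\end{remark}

Given weights $W(n)\ge0$, write $\av{b}=\sum_{n\in I}W(n)b(n)$.
When $\av{|a|^2}>0$, put
\[
  Q=\frac{\av{a^2}}{\av{|a|^2}},\qquad
  \Delta=\frac{|\av{a}|\,\max_{n\in I}|a(n)|}{\av{|a|^2}}.
\]

\begin{lemma}\label{lem:half}
If $|\omega|=1$ and $\Re(\omega a(n))\ge0$ for all $n\in I$, then $|Q+\omega^{-2}|\le2\sqrt\Delta$.
\end{lemma}

\begin{proof}
Since $|Q|\le1$ and $|z|^2+\Re(z^2)=2(\Re z)^2$,
\[
  |Q+\omega^{-2}|^2\le2+2\Re(\omega^2Q)
  =\frac{4\av{(\Re\omega a)^2}}{\av{|a|^2}}
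  \le\frac{4\Re(\omega\av{a})\max_{n\in I}|a(n)|}{\av{|a|^2}}\le4\Delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $W=1$.
For $r$ as in (i), \eqref{eq:hyp} and the mean value theorem give
\[
  \av{|a|^2}\sim c_1\gamma_1X^{\gamma_1+r-1},\qquad \Delta\ll X^{\alpha+\beta-\gamma_1-r+1}\to0.
\]
A wedge lies in the half-plane $\Re(\omega z)\ge0$ for a whole arc of $\omega$, and $Q$ cannot be within $o(1)$ of two different values of $-\omega^{-2}$.
So the lemma proves (i).

In (ii) we have $\gamma_2\le\gamma_1$, for otherwise $c_2\ne0$ and $\eta_1,\eta_2<\gamma_2$, and $|\sum a(n)^2|$ would outgrow $\sum|a(n)|^2$.
Thus $\Delta\to0$ as before, and by \eqref{eq:hyp2} the ratio $Q$ tends to $c_2/c_1$ if $\gamma_2=\gamma_1$ and to $0$ if $\gamma_2<\gamma_1$.
If $\Re a(n)$ fails to change sign in $I$ for arbitrarily large $X$, the lemma with $\omega=\pm1$ shows that this limit is $-1$.
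If $\Im a(n)$ fails, then $\omega=\pm i$ shows that it is $1$.
\end{proof}

The criterion for Dirichlet series only calls for different weights.
As is implicit in~\cite{HKLW}, all continuations are assumed to have polynomial growth in vertical strips.
The growth exponents below are then nonnegative, as they are for any nonzero Dirichlet series.

\begin{theorem}[{\cite[Theorem~2.4]{HKLW}}]\label{thm:analytic}
Let $a(n)\ll n^\alpha$, and suppose that $\sum a(n)n^{-s}$ is entire and is $O((1+|\Im s|)^\beta)$ on $\Re s=\sigma_0$.
Put $D_1(s)=\sum|a(n)|^2n^{-s}$ and $D_2(s)=\sum a(n)^2n^{-s}$, and let $J=1$ or $2$.
For $j\le J$, suppose that $D_j$ is holomorphic in $\Re s\ge\sigma_j$ apart from a simple pole at a real point $\gamma_j$ with residue $R_j$, and is $O((1+|\Im s|)^{\eta_j})$ on $\Re s=\sigma_j$.
Let $\gamma=\max_{j\le J}\gamma_j$ and
\[
  1+\max\Big\{\frac{\alpha+\sigma_0-\gamma}{1+\beta},\ \max_{j\le J}\frac{\sigma_j-\gamma}{1+\eta_j}\Big\}<r<1.
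\]
Then the conclusion of Theorem~\ref{thm:main}(i) holds if $J=1$, and that of (ii) holds if $J=2$, with $R_j$ in place of $c_j$.
\end{theorem}

\begin{proof}
Take $Y=X^{1-r}$ and $W(x)=v(Y\log(x/X))$, where $v\in C_c^\infty(0,\frac12)$ is nonnegative with integral $1$.
Then $W$ is supported in $I$.
Its Mellin transform is $X^sY^{-1}V(s/Y)$, where $V(z)=\int v(y)e^{zy}\,dy$ decays rapidly in vertical strips and $V(0)=1$.
Mellin inversion and a contour shift give
\[
  \av{a}\ll X^{\sigma_0}Y^\beta,\qquad
  \av{|a|^2}=(R_1+o(1))X^{\gamma_1}/Y+O(X^{\sigma_1}Y^{\eta_1}),
\]
and, if $J=2$, the corresponding formula for $\av{a^2}$.
The range of $r$ makes $X^\alpha\av{a}$ and the $O$-terms $o(X^\gamma/Y)$.
Since $|\av{a^2}|\le\av{|a|^2}$, it follows that $\gamma=\gamma_1$.
Hence $\Delta\to0$, and for $J=2$ the ratio $Q$ tends to $R_2/R_1$ or $0$ according as $\gamma_2=\gamma_1$ or $\gamma_2<\gamma_1$.
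Lemma~\ref{lem:half} now applies exactly as before.
\end{proof}

\section{Sums of Coefficients of Dirichlet Series}
\label{sec:sums}

For cusp forms it is easier to bypass these criteria than to verify them.
Let the series $L(s)$ in \eqref{eq:LS} have real coefficients, converge somewhere, and extend to an entire function of polynomial growth in vertical strips.
We say that $L$ has \emph{degree} $d\ge1$ if there is a $q>0$ such that, for each sufficiently negative $\sigma$,
\begin{equation}\label{eq:degree}
  L(\sigma+it)=t^{d(\frac12-\sigma)}(t/e)^{-idt}\Big(\sum_{m\ge1}b_m(qm)^{it}+O(1/t)\Big)
  \qquad(t\to+\infty),
\end{equation}
where the $b_m$ depend on $\sigma$ and $0<\sum|b_m|<\infty$.
This is what a functional equation becomes under Stirling's formula, which we use in the form
\begin{equation}\label{eq:stirling}
  \Gamma(a+it)=\sqrt{2\pi}\,(it)^{a+it-\frac12}e^{-it}\big(1+O(1/|t|)\big)\qquad(t\to\pm\infty)
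\end{equation}
for fixed $a\in\mathbb C$.
All powers take their principal values.

\begin{theorem}\label{thm:sums}
Let $L$ have degree $d$ and let $\nu\in\mathbb R$.
There are $C,\delta>0$ such that, for all large $X$, the interval $(X,X+CX^{1-1/d}]$ contains integers $n_+$ and $n_-$ with
\[
  \pm\big(S^\nu(n_\pm)-L(\nu)\big)\ge\delta X^{\frac{d-1}{2d}-\nu}.
\]
In particular $S^\nu(n)$ changes sign in this interval if $\nu<\frac{d-1}{2d}$.
Moreover $A(n)$ changes sign in $(X,X+3CX^{1-1/d}]$.
\end{theorem}

We work in the variable $u=x^{1/d}$.
Set
\[
  \rho=\tfrac{d-1}2-d\nu,\qquad E(u)=u^{-\rho}\big(S^\nu(u^d)-L(\nu)\big),\qquad
  \lambda_{\pm m}=\pm d(qm)^{1/d}\quad(m\ge1),
\]
and write $\widehat\psi(\lambda)=\int\psi(v)e^{i\lambda v}\,dv$.
Note that $E$ is real.
The following expansion is proved in Section~\ref{sec:analytic}.

\begin{proposition}\label{prop:expansion}
There are $c\ge1$ and complex numbers $p_m$ with $0<\sum_{m\ne0}|p_m||\lambda_m|^{-c}<\infty$ such that, for each $\psi\in C_c^\infty(\mathbb R)$,
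\[
  \int E(U+v)\psi(v)\,dv=\sum_{m\ne0}p_me^{i\lambda_mU}\widehat\psi(\lambda_m)+O_\psi(U^{-1/2})
  \qquad(U\to\infty).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Fix $\ell$ with $p_\ell\ne0$, and a nonnegative $\psi\in C_c^\infty(0,1)$ with integral $1$.
Put $\psi_H(v)=\psi(v/H)/H$.
For $\xi\in\{0,\lambda_\ell\}$ the proposition gives
\[
  T(\xi):=\int E(U+v)\psi_H(v)e^{-i\xi v}\,dv
  =\sum_{m\ne0}p_me^{i\lambda_mU}\widehat\psi\big(H(\lambda_m-\xi)\big)+O_H(U^{-1/2}).
\]
The terms with $\lambda_m\ne\xi$ contribute $O(H^{-c})$, because $\widehat\psi(y)\ll|y|^{-c}$ and $|\lambda_m-\xi|\gg|\lambda_m|$.
We may therefore fix $H$ so that $|T(\lambda_\ell)|-|T(0)|>|p_\ell|/2$ for all large $U$.
Following Heath-Brown and Tsang, consider
\[
  K_\pm(v)=\big(1\pm\cos(\lambda_\ell v+\arg T(\lambda_\ell))\big)\psi_H(v).
\]
These kernels are nonnegative, have integral at most $2$, and satisfy
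\[
  \pm\int E(U+v)K_\pm(v)\,dv=|T(\lambda_\ell)|\pm T(0)>|p_\ell|/2.
\]
So $\pm E(u_\pm)>|p_\ell|/4$ for some $u_\pm\in(U,U+H)$.
The first assertion follows on taking $U=(X+1)^{1/d}$ and $n_\pm=\lfloor u_\pm^d\rfloor$.
Applying it to two adjacent intervals shows that $S^\nu$ both rises and falls in their union, which gives the assertion about $A(n)$.
\end{proof}

\section{Coefficients and Sums of Coefficients of $\GL(2)$ Cusp Forms}
\label{sec:gl2}

Let $f$ be a cusp form on a congruence subgroup, with any nebentypus.
We take $f$ to be either holomorphic of weight $k\in\frac12\mathbb Z$, in which case $\kappa=\frac{k-1}2$, or a Maass form of weight zero and eigenvalue $\frac14+\tau^2>0$, in which case $\kappa=0$.
Its Fourier expansion is
\[
  \sum_{n\ge1}A_f(n)n^\kappa e^{2\pi inz}
  \qquad\text{or}\qquad
  \sum_{n\ne0}A_f(n)\sqrt y\,K_{i\tau}(2\pi|n|y)e^{2\pi inx}.
\]
In the normalization of~\cite{HKLW}, the partial sums are $S_f^\nu(n)=\sum_{1\le m\le n}A_f(m)m^{\kappa-\nu}$.

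\begin{theorem}\label{thm:gl2}
Let $\nu<\kappa+\frac14$, and suppose that $\Re A_f(n)$ is not identically zero.
There is a $C>0$ such that both $\Re A_f(n)$ and $\Re S_f^\nu(n)$ change sign in $(X,X+C\sqrt X]$ for all large $X$.
The same holds with $\Im$ in place of $\Re$.
\end{theorem}

\begin{remark}
This contains Theorem~3.6 of~\cite{HKLW}.
It also contains their Theorem~5.3, in which $\nu$ is always below $\kappa+\frac16$ and the intervals are longer than $X^{2/3}$.
The exponent $\frac12$ cannot be lowered in this generality, since the coefficients of the weight $\frac32$ cusp form $\eta(8z)^3$ are supported on squares.
\end{remark}

\begin{proof}
For a suitable $N$, both $f$ and $f^*(z)=\overline{f(-\bar z)}$ are cusp forms on $\Gamma(N)$ of the same type, and their coefficients are conjugate.
(This reflection is also used in~\cite{HKLW}.)
Passing to $(f+f^*)/2$ or $(f-f^*)/2i$, we may assume that $f\ne0$ has real coefficients.
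By Theorem~\ref{thm:sums}, with $\nu-\kappa$ in place of $\nu$, it suffices to show that $L(s)=\sum_{n\ge1}A_f(n)n^{-s}$ has degree $2$.

The form $(-iz)^{-k}f(-1/z)$, with $k=0$ in the Maass case, has an expansion of the same shape as $f$.
In it $n$ is replaced by $m/M$ for some fixed integer $M$, and the coefficients $B(m)$ grow at most polynomially.
For $s=\sigma+it$ with $\sigma$ sufficiently negative, put
\[
  D_\pm(s)=\sum_{m\ge1}B(\pm m)(m/M)^{s-1}.
\]
We use the classical functional equations of Hecke and Maass, obtained by taking Mellin transforms of $f$, and of $\partial f/\partial x$, along the imaginary axis (see~\cite[Chapter~1]{Bu}).
In the holomorphic case,
\begin{equation}\label{eq:hecke}
  (2\pi)^{-s}\Gamma(s+\kappa)L(s)=(2\pi)^{s-1}\Gamma(1-s+\kappa)D_+(s).
\end{equation}
In the Maass case, for $j=0,1$ and $G_j(s)=\pi^{-s}\Gamma(\frac{s+j+i\tau}2)\Gamma(\frac{s+j-i\tau}2)$,
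\begin{equation}\label{eq:maass}
  G_j(s)\sum_{n\ge1}\frac{A_f(n)+(-1)^jA_f(-n)}{n^s}=G_j(1-s)\big((-1)^jD_+(s)+D_-(s)\big).
\end{equation}
The left sides continue to entire functions bounded in vertical strips.
So $L$ is entire, and it has polynomial growth in strips by the Phragm\'en--Lindel\"of principle.

For holomorphic $f$, \eqref{eq:stirling} turns \eqref{eq:hecke} into
\[
  L(s)=e^{-i\pi\kappa}(t/2\pi)^{1-2s}e^{2it}\big(D_+(s)+O(1/t)\big).
\]
As $D_+\ne0$, this is \eqref{eq:degree} with $d=2$ and $q=4\pi^2/M$.

For a Maass form, the reflection and duplication formulas give
\[
  \frac{G_j(1-s)}{G_j(s)}=P(s)\big(\cosh\pi\tau-(-1)^j\cos\pi s\big),\qquad
  P(s)=2(2\pi)^{2s-2}\Gamma(1-s+i\tau)\Gamma(1-s-i\tau).
\]
Dividing \eqref{eq:maass} by $G_j(s)$ and averaging over $j$, we find
\begin{equation}\label{eq:maass2}
  L(s)=P(s)\big(\cosh(\pi\tau)D_-(s)-\cos(\pi s)D_+(s)\big).
\end{equation}
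By \eqref{eq:stirling}, $P(s)$ decays exponentially and $L(s)=i(t/2\pi)^{1-2s}e^{2it}(D_+(s)+O(1/t))$.
This is again \eqref{eq:degree}, provided that $D_+\ne0$.

Suppose that $D_+=0$.
Then $L$ is integrable on the line $\Re s=\sigma$.
Let $\phi$ be a smooth bump with $0\le\phi\le1=\phi(n)$, supported close to an integer $n\ge1$, and let $\widetilde\phi$ be its Mellin transform.
Then $A_f(n)=\frac1{2\pi i}\int_{(\sigma)}L(s)\widetilde\phi(s)\,ds$, and $\widetilde\phi\to0$ uniformly on the line as the support shrinks.
Hence $L=0$.
Since $\frac14+\tau^2>0$ we have $\cosh\pi\tau\ne0$, so \eqref{eq:maass2} gives $D_-=0$ as well.
Thus $f=0$, a contradiction.
\end{proof}

\section{Coefficients of $\GL(3)$ Cusp Forms}
\label{sec:gl3}

The same argument replaces the exponent $\frac{21}{23}+\epsilon$ of~\cite[Theorem~4.2]{HKLW} by $\frac23$; compare~\cite{LLW}.

\begin{theorem}\label{thm:gl3}
Let $A(m,n)$ be the coefficients of a Hecke--Maass cusp form on $\SL_3(\mathbb Z)$, with $A(1,1)=1$.
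There is a $C>0$ such that $\Re A(1,n)$ changes sign in $(X,X+CX^{2/3}]$ for all large $X$.
So does $\Im A(1,n)$, unless it vanishes identically.
\end{theorem}

\begin{proof}
The Godement--Jacquet $L$-functions $L_1(s)=\sum A(1,n)n^{-s}$ and $L_2(s)=\sum\overline{A(1,n)}n^{-s}$ of the form and its dual are entire and of polynomial growth in strips.
They satisfy
\[
  L_1(s)=\pi^{3s-\frac32}\prod_{j=1}^3\frac{\Gamma(\frac{1-s-\mu_j}2)}{\Gamma(\frac{s+\mu_j}2)}\,L_2(1-s),
  \qquad \mu_1+\mu_2+\mu_3=0,
\]
and the same equation with $L_1,L_2$ exchanged and $\mu_j$ replaced by $-\mu_j$~\cite[Chapter~6]{Go}.
By \eqref{eq:stirling}, the factor in both equations is $e^{3\pi i/4}(t/2\pi)^{\frac32-3s}e^{3it}(1+O(1/t))$.
So $(L_1+L_2)/2$ and $(L_1-L_2)/2i$ satisfy \eqref{eq:degree} with $d=3$ and $q=(2\pi)^3$.
Up to a nonzero constant, $b_m$ is $m^{\sigma-1}\Re A(1,m)$ for the first and $m^{\sigma-1}\Im A(1,m)$ for the second.
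Now apply Theorem~\ref{thm:sums}.
\end{proof}

\section{The Analytic Estimate}
\label{sec:analytic}

It remains to prove the expansion of $E$.
We do so by matching its Mellin transform with that of a sum of exponentials.

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
Put $\phi(u)=\psi(u-U)$ and $\Phi(w)=\int_0^\infty\phi(u)u^{-w}\,du$.
For large $U$ the function $\Phi$ is entire.
The trivial bound and $j$ integrations by parts give
\begin{equation}\label{eq:Phi}
  \Phi(w)\ll_{\psi,j}U^{-\Re w}(1+|\Im w|/U)^{-j}
\end{equation}
in any fixed vertical strip.
The smooth function $h(x)=\int_{x^{1/d}}^\infty u^{-\rho}\phi(u)\,du$ has Mellin transform $\Phi(\rho-dz)/z$ for $\Re z>0$.
Hence, for large $\sigma'$,
\[
  \int u^{-\rho}S^\nu(u^d)\phi(u)\,du=\sum_{n\ge1}\frac{A(n)}{n^\nu}h(n)
  =\frac1{2\pi i}\int_{(\sigma')}\frac{L(s)}{s-\nu}\,\Phi\big(\rho-d(s-\nu)\big)\,ds.
\]
Move the contour to a fixed line $\Re s=\sigma<\min(\nu,-1)$ on which \eqref{eq:degree} holds.
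The residue at $s=\nu$ is $L(\nu)\int u^{-\rho}\phi(u)\,du$.
In the variable $w=\rho-d(s-\nu)$ we obtain
\begin{equation}\label{eq:mellin}
  \int E(u)\phi(u)\,du=\frac1{2\pi i}\int_{(c)}F(w)\Phi(w)\,dw,
  \qquad F(w)=\frac{L(s)}{d(s-\nu)},\quad c=\tfrac{d-1}2-d\sigma\ge1.
\end{equation}

The point $s=\sigma+it$ corresponds to $w=c-idt$.
As $t\to+\infty$, \eqref{eq:degree} and \eqref{eq:stirling} give
\begin{align*}
  F(w)&=(id)^{-1}\,t^{c-\frac12}(t/e)^{-idt}\Big(\sum_{m\ge1}b_m(qm)^{it}+O(1/t)\Big),\\
  \Gamma(w)(-i\lambda_m)^{-w}&=C_0\lambda_m^{-c}\,t^{c-\frac12}(t/e)^{-idt}(qm)^{it}\big(1+O(1/t)\big),
\end{align*}
uniformly in $m\ge1$, where $C_0=\sqrt{2\pi}\,e^{i\pi/4}d^{c-\frac12}$.
Replacing $\lambda_m$ by $\lambda_{-m}$ multiplies the modulus of the second line by $e^{-\pi dt}$.
So set $p_m=b_m\lambda_m^c/(idC_0)$ and $p_{-m}=\overline{p_m}$ for $m\ge1$.
Then $0<\sum|p_m||\lambda_m|^{-c}<\infty$, and
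\begin{equation}\label{eq:match}
  F(w)=\sum_{m\ne0}p_m\Gamma(w)(-i\lambda_m)^{-w}+O\big((1+|\Im w|)^{c-\frac32}\big).
\end{equation}
This holds on the whole line $\Re w=c$, since $F$ and the sum are continuous there and are both conjugated by $w\mapsto\bar w$.

For $\Re z>0$, integrating $e^{-zu}=\frac1{2\pi i}\int_{(c)}\Gamma(w)(zu)^{-w}\,dw$ against $\phi(u)$ gives
\[
  \frac1{2\pi i}\int_{(c)}\Gamma(w)z^{-w}\Phi(w)\,dw=\int\phi(u)e^{-zu}\,du.
\]
We have $\Gamma(w)z^{-w}\ll|z|^{-c}(1+|\Im w|)^{c-\frac12}$ uniformly for $|\arg z|\le\frac\pi2$.
By \eqref{eq:Phi} and dominated convergence, the identity therefore persists at $z=-i\lambda_m$, where its right side is $e^{i\lambda_mU}\widehat\psi(\lambda_m)$.
The same bound lets us insert \eqref{eq:match} into \eqref{eq:mellin} and integrate term by term, which yields the sum in the proposition.
Finally, by \eqref{eq:Phi} with $j>c$, the error term contributes
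\[
  \ll_\psi U^{-c}\int_{-\infty}^\infty(1+|y|)^{c-\frac32}(1+|y|/U)^{-j}\,dy\ll U^{-1/2}.\qedhere
\]
\end{proof}

\end{document}
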